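\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parag}[theorem]{}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\B}{\mathcal B}
\newcommand{\cO}{\mathcal O}

\title{Desingularization of binomial varieties and their unions\\ without modifying the regular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J$ be an ideal generated by products of binomials, on a smooth toric variety over a perfect field of positive characteristic. We prove that every pair $(J,c)$ is resolved by blowing up regular centers along which the order is at least $c$. This gives a log-resolution of $J$ which is an isomorphism outside $V(J)$.

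We deduce that every finite union of binomial varieties has an equivariant embedded desingularization which is an isomorphism outside its singular locus. There is no restriction on the dimension or on the characteristic.
\end{abstract}

\section*{Introduction}

In characteristic zero, Hironaka \cite{H} proved that the order of an ideal can be reduced by blowing up regular centers of maximal order, and that a variety can be desingularized without touching its regular points. Encinas and Villamayor \cite{EV2} derived embedded desingularization from the resolution of pairs $(J,c)$. Bravo and Villamayor \cite{BV} showed that the total transform of the ideal can moreover be made equal to a monomial times the ideal of the strict transform. For positive characteristic, resolution when the characteristic is large is discussed by Perry and Schreieder \cite{PS}, and a general theorem is announced in the preprint \cite{T}, which we have not verified. Neither is used here.

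More is known for binomial equations. Toric varieties have embedded resolutions by Gonz\'alez P\'erez and Teissier \cite{GT}. Bierstone and Milman \cite{BM} resolve toric varieties, and a class of reduced binomial varieties, with normally flat centers; see also \cite{BE}. W\l odarczyk \cite{W} gives a functorial non-embedded resolution of locally binomial varieties. Arbitrary binomial ideals are considered by Blanco \cite{B1,B2}. Her main result \cite[Theorem 3.4]{B2} is an embedded desingularization of a reduced binomial scheme $X$ over an algebraically closed field. It is an isomorphism over the set $\Reg_E(X)$ of regular points at which $X$ has normal crossings with the coordinate hyperplanes. Other regular points may be blown up.

Abramovich and Schober \cite{AS} use toric stacks to turn the reduced preimage of a binomial scheme into a normal crossing divisor. They do the same for a union of binomial hypersurfaces when the characteristic avoids a finite set of primes depending on the exponents, and they leave the remaining primes open. At those primes subtori become tangent to each other, so the wonderful models of toric arrangements \cite{DG} do not apply.

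\medskip
We work over any perfect field, with ideals generated by \emph{products} of binomials, and prove the following.
\begin{itemize}
\item Every pair $(J,c)$ has a resolution (Theorem \ref{order}). The order here is the usual one, whereas \cite{B1,B2} reduce the order along coordinate strata. In particular, any finite set of binomial hypersurfaces has a simultaneous normal crossings desingularization, also at the primes excluded in \cite{AS}.
\item The scheme $X=V(J)$ has an equivariant embedded desingularization which modifies the ambient space only over $\Sing X$, and which has the factorization property of \cite{BV} (Theorem \ref{main}). Thus $\Reg_E(X)$ is replaced by the whole of $\Reg(X)$. Embedded desingularization follows for every finite union of binomial varieties, although such a union is usually not binomial (Corollary \ref{unions}).
\end{itemize}
These statements are known in characteristic zero, so we assume that the characteristic is positive. We prove existence and do not obtain a canonical algorithm. Normal flatness along the centers is obtained only for hypersurfaces.

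Combinatorial centers are not enough, because the locus of maximal order need not be a union of torus orbits. Other centers destroy the binomial form of the equations. What they preserve is a basis of the character lattice with independent logarithmic differentials, which we call a \emph{frame}. This notion is suggested by the diagonalization of $p$-adic norms \cite{GI}. We show that if the order of a binomial never dropped, frames would produce an infinite descending chain of subgroups in a finite group.

\medskip
Section \ref{s1} introduces frames, and Section \ref{s2} describes the transforms of binomials. Order reduction and log-resolution are proved in Section \ref{s3}, and embedded desingularization in Section \ref{s4}.

\section{Basic definitions}\label{s1}

Let $K$ be a perfect field of characteristic $p>0$. Varieties and centers are irreducible, and normal crossing divisors have regular components. A \emph{point} is a $\bar K$-point, and its \emph{local ring} $(R,\m)$ is the strict henselization. Finitely many identities in $R$ therefore hold on a connected \'etale neighborhood, which we call a \emph{chart}.

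\begin{definition}\label{type}
Let $W_0$ be a smooth toric variety with split torus, for instance $\Spec K[x,y]_y$, and let $E_0$ be its toric boundary. An ideal $J\subset\cO_{W_0}$ is of \emph{binomial type} if, over $\bar K$, it is generated on each invariant affine open set by products of binomials. Monomials count as binomials. A subtorus $G$ is \emph{adapted} to $J$ if all these binomials can be chosen $G$-homogeneous.
\end{definition}

The trivial subtorus is always adapted. If $J$ is binomial and $G$-stable then $G$ is adapted, since both terms of a non-homogeneous binomial of $J$ lie in $J$.

\begin{example}
The ideal $\langle x_1(1-y_1),\,x_2(1-y_2),\,x_3(1-y_1y_2)\rangle$ is not monomial in any formal coordinates at the point $x=0$, $y=(1,1)$. Indeed, the surface $x=0$ is a component of its zero set, and three other components cut this surface in three distinct curves through the point. So the local monomial form in \cite[Proposition 2.16]{B2} does not hold in the generality stated there. We use no result of \cite{B1,B2}.
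\end{example}

\begin{parag}
A \emph{pair} $(J,c)$ on a regular variety consists of an ideal and a positive integer, and $\Sing(J,c)=\{\xi:\ord_\xi J\ge c\}$. Blow up a regular center $C\subset\Sing(J,c)$, and let $e$ be a local equation of the exceptional divisor. The \emph{controlled transform} of the pair is $(e^{-c}J,c)$. The \emph{weak transform} of an ideal $\fa\neq0$ is $e^{-b}\fa$, where $b$ is the generic order of $\fa$ along $C$.

Let $H$ be a normal crossing divisor, and let $I_H\subset R$ be generated by the equations of its components through the point. Elements $g_1,\dots,g_t\in\m$ are \emph{$H$-free} if they are linearly independent modulo $\m^2+I_H$. We then say that $V(g)$ is \emph{transversal} to $H$. We use two standard facts.
\begin{itemize}
\item[(O)] The order is upper semicontinuous and additive on products. If $\fa$ has constant order along $C$, the order of its weak transform at a point is at most the order of $\fa$ at the image point.
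\item[(T)] Let $g_1,\dots,g_t$ be $H$-free, and let $C\subset V(g)$ have normal crossings with $H$. Then at their common zeros the $g_i/e$ are $H'$-free, where $H'$ consists of the strict transform of $H$ and the exceptional divisor.
\end{itemize}
For (T), note that the $g_i$ can be included in a system of coordinates adapted to both $C$ and $H$.
\end{parag}

\begin{parag}
A \emph{triple} $(W,E,M)$ consists of a regular variety $W$, a normal crossing divisor $E$, and a lattice $M$ of rank $r$ with a homomorphism $m\mapsto\chi^m\in\cO^*(W\setminus E)$. We require $\chi^m$ to be transcendental over $K$ for $m\ne0$. Put $\Lambda=M\otimes\mathbb Z_{(p)}$, and extend $\omega_m=d\log\chi^m$ linearly to $\Lambda$.

Fix a point $\xi$, and let $e_j$ be the equations of the components of $E$ through $\xi$. A \emph{monomial} is a unit of $R$ times a product of powers of the $e_j$. \emph{Laurent monomials} may have negative exponents. A \emph{character} is a Laurent monomial $\phi$ such that $\phi^a\in\bar K^*\chi^m$ for some $m\in M$ and some integer $a$ prime to $p$. Its \emph{degree} $m/a\in\Lambda$ determines it up to a constant.

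The elements of $\Lambda$ of order zero along every $V(e_j)$ form a direct summand $\Lambda_\xi$. By Hensel's lemma, each $m\in\Lambda_\xi$ is the degree of a unique character $1+z_m$ with $z_m\in\m$. We have
\[z_{m+n}=z_m+(1+z_m)z_n,\qquad z_{pm}=z_m^p .\]
\end{parag}

\begin{definition}\label{frame}
A \emph{frame} at $\xi$ is a basis $m_1,\dots,m_r$ of $\Lambda$, together with monomials $\mu_1,\dots,\mu_r$, such that:
\begin{enumerate}
\item[(a)] $m_1,\dots,m_k$ is a basis of $\Lambda_\xi$, where $k$ is the rank of $\Lambda_\xi$;
\item[(b)] for $i\le k$ we have $z_i:=z_{m_i}=\mu_iw_i$ with $w_i\in R$, and for $i>k$ we have $m_i\in M$ and $\mu_i=1$;
\item[(c)] the forms $\theta_i=\omega_{m_i}/\mu_i$ are linearly independent in the fiber $\Omega(\log E)(\xi)$.
\end{enumerate}
\end{definition}

Condition (c) makes sense because $\theta_i=(1+z_i)^{-1}(dw_i+w_i\,d\log\mu_i)$ for $i\le k$.

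\begin{parag}
Write a nonzero $n\in\Lambda_\xi$ as $\sum_{i\in A}c_im_i$ with all $c_i\ne0$. Let $q_i$ be the largest power of $p$ dividing $c_i$, and put $\mu(n)=\gcd_{i\in A}\mu_i^{q_i}$. Then
\begin{align}
z_n&=\sum_{i\in A}(u_iz_i)^{q_i},\label{sum}\\
dz_n&=(1+z_n)\sum_{i\in A,\ q_i=1}c_i\mu_i\theta_i,\label{diff}
\end{align}
where the $u_i$ are units which are algebraic power series in $z_1,\dots,z_k$. Formula \eqref{diff} is the linearity of $\omega$. For \eqref{sum}, order $A$ by increasing $q_i$ and write
\[z_n=\sum_i z_{c_im_i}\prod_{j>i}(1+z_j)^{c_j}.\]
The $i$-th summand is the $q_i$-th power of $z_{(c_i/q_i)m_i}\prod_{j>i}(1+z_j)^{c_j/q_i}$, which is a unit times $z_i$.
\end{parag}

Put $t_i=z_i$ for $i\le k$ and $t_i=\chi^{m_i}$ for $i>k$. Let $E^+$ be the sum of $E$ and of the $V(w_i)$ with $i\le k$ and $w_i(\xi)=0$.

\begin{lemma}\label{logform}
Assume \textup{(b)}, with $m_1,\dots,m_k$ only required to lie in $\Lambda_\xi$. Then \textup{(c)} holds if and only if $E^+$ is a normal crossing divisor at $\xi$ and the $d\log t_i$ are linearly independent in $\Omega(\log E^+)(\xi)$.
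\end{lemma}

\begin{proof}
Let $T_0=\{i\le k:w_i(\xi)=0\}$. For $i\in T_0$ we have $\theta_i=dw_i$ in $\Omega(\log E)(\xi)$, and these forms are independent exactly when $E^+$ has normal crossings. In that case they span the kernel of $\Omega(\log E)(\xi)\to\Omega(\log E^+)(\xi)$, and the $d\log t_i$ with $i\in T_0$ form a basis of the cokernel. For $i\notin T_0$, the form $\theta_i$ is a unit times $d\log t_i$. The equivalence follows.
\end{proof}

\begin{definition}
A subvariety through $\xi$ is \emph{coordinate} in a frame if it is locally an intersection of components of $E^+$. We write it as $V(e_S,w_T)$, where $S$ and $T$ are sets of indices.

A \emph{flag} is a chain $W\supset\dots\supset Y$ of closed subvarieties such that every point of $W$ has a frame in which all the members through that point are coordinate. The \emph{boundary} of $Y$ is cut out by the components of $E$ not containing $Y$. A subvariety $C\subset Y$ is \emph{good} if the chain extended by $C$ is again a flag.
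\end{definition}

Good subvarieties are regular and have normal crossings with $E$. Components of intersections of boundary divisors of $Y$ are good.

\begin{lemma}\label{blow}
Blow up a good center $C$, and add the exceptional divisor to the strict transform of $E$. Then the strict transforms of the members of the flag form a flag.
\end{lemma}

\begin{proof}
Let $\xi'$ lie over $\xi\in C=V(e_S,w_T)$, and let $e$ be an equation of the exceptional divisor at $\xi'$. For $i\in T$ replace $(\mu_i,w_i)$ by $(\mu_ie,w_i/e)$. The new divisor $E^+$ is the reduced preimage of the old one. Since $C$ is a stratum of $E^+$, the sheaf $\Omega(\log E^+)$ pulls back to its counterpart at $\xi'$. So (c) holds at $\xi'$ by Lemma \ref{logform}, and the strict transforms through $\xi'$ are coordinate.

It remains to restore (a), since $\Lambda_{\xi'}$ may be larger than $\Lambda_\xi$. For this we change the basis of the span of $m_{k+1},\dots,m_r$, keeping the monomials equal to $1$. The corresponding $\theta_i$ change by an invertible matrix over $\mathbb F_p$.
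\end{proof}

\begin{remark}\label{start}
In the situation of Definition \ref{type}, let $M$ be the lattice of characters trivial on $G$. It is a direct summand of the character lattice, so $(W_0,E_0,M)$ has a frame at every point, with all $\mu_i=1$.

Every sequence of blow-ups at good centers starting from this triple is $G$-equivariant. Indeed, each $V(w_i)$ is locally the strict transform of a level set of an invariant function $\chi^m$. So a good center is a component of a $G$-stable closed set, and $G$ is geometrically connected.
\end{remark}

\section{Local structure of the transforms of binomials}\label{s2}

Fix a frame at $\xi$ and a coordinate subvariety $Y=V(e_S,w_T)$.

\begin{definition}
Let $\phi\neq1$ be a character. Write $\phi-1$ as a Laurent monomial times an element $f\in R$ divisible by no $e_j$. We call $f$ the \emph{atom} of $\phi$. If $f|_Y\ne0$, removing its largest monomial factor gives the \emph{atom of $\phi$ on $Y$}. A \emph{binomial product} on $Y$ is zero, or a monomial times a product of atoms on $Y$.
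\end{definition}

Atoms are defined up to units. A binomial product stays one at nearby points, after restriction to a coordinate subvariety, after blowing up a good center, and after division by a monomial factor.

\begin{lemma}\label{atoms}
\begin{enumerate}
\item[(i)] Suppose $\phi$ is not a unit and its atom on $Y$ exists and vanishes at $\xi$. Then $\phi$ does not involve $e_S$, and this atom is $\nu_1-\nu_2$, where $\phi|_Y=\nu_1/\nu_2$ and $\nu_1,\nu_2$ are coprime monomials vanishing at $\xi$.
\item[(ii)] Let $\phi=1+z_m$ with $m=\sum c_im_i\neq0$. Its atom is $z_m/\mu(m)$. Let $e^\alpha$ be the part of $\mu(m)$ in the variables $e_S$. Let $A$ be the set of $i\notin T$ such that $c_i\neq0$ and $\mu_i^{q_i}$ has $e_S$-part $e^\alpha$, and put $n=\sum_{i\in A}c_im_i$. Then
\[(z_m/e^\alpha)|_Y=(z_n/e^\alpha)|_Y .\]
The atom on $Y$ exists if and only if $A\ne\emptyset$, and it is then $(z_n/\mu(n))|_Y$.
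\end{enumerate}
In the remaining case, where $\phi$ is a unit and $\phi(\xi)\neq1$, the atom is a unit.
\end{lemma}

\begin{proof}
In (i) the atom is a difference of coprime monomials. If either of them involved $e_S$, the restriction to $Y$ would be zero or a monomial.

In (ii), formula \eqref{sum} gives $z_{m-n}\in e^\alpha I(Y)$, which proves the displayed identity. We claim that $(z_n/e^\alpha)|_Y\ne0$ if $A\ne\emptyset$. Taking roots, we may assume that some $q_i$ with $i\in A$ equals $1$. Put $F=z_n/e^\alpha$. By \eqref{diff},
\[dF+F\,d\log e^\alpha=(1+z_n)\sum_{i\in A,\ q_i=1}c_i(\mu_i/e^\alpha)\theta_i .\]
If $F\in I(Y)$, the left side lies in $I(Y)\,\Omega(\log E)+\sum_{i\in T}R\theta_i$. The right side does not, because the $\theta_i$ are part of a basis, $A\cap T=\emptyset$, and its coefficients are not in $I(Y)$. This proves the claim.

Now apply the identity and the claim with $V(e_j)$ in place of $Y$. They show that $e_j$ does not divide $z_m/\mu(m)$. Applied to $n$ and $Y\cap V(e_j)$, with $j\notin S$, they show that $e_j$ does not divide $(z_n/\mu(n))|_Y$.
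\end{proof}

\begin{lemma}\label{exchange}
Suppose all the $\mu_i$ are monomials in a subdivisor $H\subset E$. Let $n=\sum_{i\in A}c_im_i\in\Lambda_\xi$, and suppose $g=z_n/\mu(n)$ is $H$-free. Then for some $i\in A$, replacing $m_i$ by $n$ gives a frame with $w_i=g$.
\end{lemma}

\begin{proof}
The $\theta_i$ with $i\le k$ lie in $\Omega(\log H)$. In the fiber of this sheaf, \eqref{diff} gives
\[0\ne dg=\sum_{q_i=1}c_i\,\frac{\mu_i}{\mu(n)}\,\theta_i .\]
So there is an $i$ such that $c_i$ and $\mu_i/\mu(n)$ are units. Replacing $m_i$ by $n$ gives a basis, and replacing $\theta_i$ by $\omega_n/\mu(n)$ preserves (c).
\end{proof}

Let $Z=V(y)$ be a coordinate subvariety, where $y$ is a list of equations of $E^+$. Let $\sigma:R/(y)\to R$ be a ring section of the quotient map, extended to fractions. Call an element \emph{homogeneous} if it has the form $y^\beta\sigma(h)$. The next lemma is a variant of the construction of charts for log smooth morphisms \cite{Ka}.

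\begin{lemma}\label{homog}
Let $u_1,\dots,u_r$ be units which are algebraic power series in $z_1,\dots,z_k$. After multiplying the equations of $E^+$ by units, we can choose $\sigma$ so that these equations and all the $u_it_i$ are homogeneous. Moreover, a Laurent monomial is homogeneous if some power of it, with exponent prime to $p$, is homogeneous.
\end{lemma}

\begin{proof}
Complete the equations of $E^+$ to \'etale coordinates $x_1,\dots,x_d$, taking the additional coordinates to be units. Write $u_it_i=\epsilon_i(x)x^{a_i}$ with $\epsilon_i$ a unit. Since $dz_j=z_j\,d\log z_j$, the forms $d\log u_i$ vanish in $\Omega(\log E^+)(\xi)$. So the $d\log(u_it_i)$ are independent there, by Lemma \ref{logform}. Consider the equations
\[\lambda^{a_i}\epsilon_i(\lambda_1x_1,\dots,\lambda_dx_d)=\epsilon_i(x)|_{y=0},\qquad 1\le i\le r,\]
in the unknowns $\lambda_j$. They hold modulo $(y)$ for $\lambda=1$. Up to units, their Jacobian matrix is the matrix of the $d\log(u_it_i)$ in the basis $d\log x_j$, so it has rank $r$. Hensel's lemma gives a solution in $R$ with $\lambda\equiv1$ modulo $(y)$.

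The automorphism $x_j\mapsto\lambda_jx_j$ of $R$ sends $u_it_i$ to $x^{a_i}\epsilon_i|_{y=0}$. Apply its inverse to the coordinates $x_j$ and to the section which they define. This proves the first assertion.

For the second, write the Laurent monomial as $uy^\beta\sigma(h)$ with $u\equiv1$ modulo $(y)$. The hypothesis says that $u$ is a root of unity, so $u=1$.
\end{proof}

\begin{proposition}\label{expansion}
Let $Z\subset Y$ be coordinate in the same frame, and defined in $Y$ by one equation $y_1$. For every atom $h$ on $Y$ there is a section $\sigma$, from the local ring of $Z$ to that of $Y$, such that
\[h=\sum_a v_a\,\sigma(h_a)\,y_1^a .\]
Here the sum is finite, the $v_a$ are units, and the $h_a$ are binomial products on $Z$.
\end{proposition}

\begin{proof}
Write $Z=V(y)$ in $W$. For $\sigma$ as in Lemma \ref{homog}, an \emph{expansion} will mean a finite sum $\sum v_\beta\sigma(h_\beta)y^\beta$ over distinct $\beta$, with units $v_\beta$ and binomial products $h_\beta$ on $Z$. If $e_j$ divides an expansion, it divides each term: otherwise reduce modulo $e_j$ and look at the surviving terms of least degree in $y$. The same holds on $Y$. So it suffices to find an expansion of some Laurent monomial multiple of $\phi-1$, for each character $\phi$.

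Let $\phi$ have degree $\sum c_im_i$. For $i\le k$, let $\beta_i$ be the exponent of $y$ in $z_i$. Group the indices $i\le k$ with $c_i\ne0$ and $\beta_i\ne0$ according to the value $\beta=q_i\beta_i$, and let $n_\beta$ be the sum of the $c_im_i$ in that group. Then
\[\phi=\phi_0\prod_\beta(1+z_{n_\beta}),\]
where the degree of the character $\phi_0$ involves only indices with $i>k$ or $\beta_i=0$.

Apply Lemma \ref{homog} with the units $u_i$ given by \eqref{sum} for the various $n_\beta$, and with $u_i=1$ for the other indices. Then $z_{n_\beta}=y^\beta\sigma(h_\beta)$, where $h_\beta=(z_{n_\beta}/y^\beta)|_Z$. If $y^\beta$ involves some $w_i$, the group is $\{i\}$ and $h_\beta$ is a monomial. Otherwise $h_\beta$ is the restriction of a binomial product. The character $\phi_0$ is homogeneous too, since a power of it with exponent prime to $p$ is a constant times a product of powers of homogeneous elements $t_i$ and $1+z_i$.

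If the exponent of $y$ in $\phi_0$ is nonzero, the atom of $\phi$ is a difference of two monomials with distinct exponents of $y$. This is an expansion. Otherwise choose a monomial $\nu$ in the image of $\sigma$ with $\nu\phi_0\in R$. For suitable units $v_\beta$,
\[\nu(\phi-1)=\nu(\phi_0-1)+\sum_\beta v_\beta\,\nu\phi_0\,\sigma(h_\beta)y^\beta .\]
The first term is the image under $\sigma$ of the binomial product $\nu(\phi-1)|_Z$. So this is an expansion.
\end{proof}

\begin{parag}\label{atomic}
We also need a global form of atoms. Let $Y$ be the last member of a flag, let $0\ne m\in M$, and let $P\in K[t]$ be irreducible with $P(0)\neq0$. Take the closure in $W$ of the divisor of $P(\chi^m)$ on $W\setminus E$. If it does not contain $Y$, restrict it to $Y$ and remove the boundary components. We call the result an \emph{atomic divisor}. Its local equation is a product of atoms on $Y$, and its weak transform under a good blow-up is the atomic divisor with the same $m$ and $P$.

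Let $h$ be the atom on $Y$ of a character $\phi$ on a chart, and suppose $h$ has a zero. Write $\phi^a=\chi^m/\kappa$, and let $P$ be the minimal polynomial of $\kappa$. Then $P(\chi^m)$ is a constant times a product of distinct factors $\zeta\phi-1$ with $\zeta\in\bar K^*$, one of which is $\phi-1$. By Lemma \ref{atoms}, the atomic divisor of $(m,P)$ exists and $h$ divides its equation. Moreover $h$ is its equation at each zero of $h$ where $\phi$ is a unit. We call it the atomic divisor \emph{of $h$}.
\end{parag}

\section{Log-resolution of ideals of binomial type}\label{s3}

\subsection{Binomial objects}

Fix a flag with last member $Y$. The following is a version of the general basic objects of \cite{EV1}.

\begin{definition}
An \emph{object} $\B$ on $Y$ is a rule giving a closed set $\Sing\B\subset Y$, and a closed subset of the strict transform of $Y$ after each \emph{permissible} sequence of blow-ups. A sequence is permissible if each center is good and lies in the closed set given at its stage.

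The object is \emph{binomial} if every point of $Y$ has a chart carrying a pair $(J,c)$, with $J$ generated by binomial products, which \emph{presents} $\B$. This means that over the chart, after any permissible sequence, the closed set is the singular locus of the controlled transform of $(J,c)$. The object is \emph{resolvable} if some permissible sequence makes the closed set empty.
\end{definition}

Three operations produce new binomial objects from $\B$.
\begin{itemize}
\item We may take its transform by a permissible sequence.
\item We may intersect it with another binomial object. The intersection of $(J,c)$ and $(J',c')$ is presented by $(J^{c'}+J'^c,cc')$.
\item We may keep only what lies over an open and closed part of $\Sing\B$.
\end{itemize}
A \emph{descendant} of $\B$ is the result of finitely many such operations. Note also that resolvability is unchanged if we remove from $W$ a closed set disjoint from $\Sing\B$.

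If $Z\subset Y$ is a good hypersurface, extend the flag by $Z$. Intersecting the closed sets of $\B$ with the strict transforms of $Z$ defines an object $\B|_Z$ on $Z$.

\begin{lemma}\label{restrict}
If $\B$ is binomial, so is $\B|_Z$.
\end{lemma}

\begin{proof}
Let $(J,c)$ present $\B$ on a small chart at a point of $Z=V(y_1)$. Consider a permissible sequence with centers in the strict transforms of $Z$, and a point $\xi'\in Z'$ over the chart. Let $v$ and $\bar v$ be the orders at $\xi'$ on $Y'$ and on $Z'$. Write $y_1=\lambda y_1'$, where $\lambda$ is the product of the equations of the successive exceptional divisors. Then $v(y_1)=\bar v(\lambda)+1$.

Let $h=\sum v_a\sigma(h_a)y_1^a$ be an atom, written as in Proposition \ref{expansion}. The section $\sigma$ identifies $Y$ \'etale locally with $Z\times\mathbb A^1$, and hence $Y'$ near $\xi'$ with $Z'\times\mathbb A^1$. The initial forms of the terms have different degrees in $y_1'$, so they cannot cancel. Therefore
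\[v(h)=\min_a\bigl(\bar v(h_a)+a\,v(y_1)\bigr).\]
Orders are additive on products. Hence there is a finite set of couples $(F,a)$, with $F$ a binomial product on $Z$, such that $v(J)=\min(\bar v(F)+a\,v(y_1))$. This set depends neither on the sequence nor on $\xi'$.

The point $\xi'$ is singular for the transform of $(J,c)$ if and only if $v(J)\ge c\,v(y_1)$. This says that $\bar v(F)\ge(c-a)(\bar v(\lambda)+1)$ for all the couples with $a<c$. So $\B|_Z$ is presented by the ideal generated by the $F^{c!/(c-a)}$ with $a<c$, and the integer $c!$.
\end{proof}

\begin{theorem}\label{objects}
Every binomial object is resolvable.
\end{theorem}

\subsection{Proof of Theorem \ref{objects}}

Suppose the theorem is false, and let $d$ be the least value of $\dim Y$ among all counterexamples. Call a binomial object \emph{bad} if it is not resolvable and $\dim Y=d$. The ideals presenting a bad object are nonzero, since otherwise we could blow up $Y$ itself.

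An ideal or divisor on $Y$ is \emph{stationary of order $b$} for $\B$ if it has order $b$ at every point of $\Sing\B$, and the same holds for its weak transform after every permissible sequence. This property passes to descendants.

\begin{lemma}\label{stabilize}
Let $\B$ be bad, and let $\fa_1,\dots,\fa_N$ be nonzero ideals on $Y$, locally generated by binomial products. There is a bad descendant $\B'$ for which the weak transform of each $\fa_i$ is stationary, of some order $b_i$. If $\xi$ is the image of a point of $\Sing\B'$, then $b_i\le\ord_\xi\fa_i$. If all the $b_i$ are zero, $\B'$ is a transform of $\B$.
\end{lemma}

\begin{proof}
Put $\fa=\prod\fa_i$. We use induction on the maximal order $b$ of $\fa$ on $\Sing\B$. If $b=0$, take $\B'=\B$.

Otherwise consider $\B\cap(\fa,b)$. On its closed set the orders of the $\fa_i$ are upper semicontinuous with constant sum, so they are locally constant. By (O), none of them increases along a permissible sequence for this object. If the object is resolvable, resolve it. The transform of $\B$ is then bad and has a smaller $b$, so induction applies.

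If it is not resolvable, split its closed set according to the vector of orders of the $\fa_i$. One of the parts is bad. On that part the orders are stationary, because they cannot increase and their sum remains $b$.
\end{proof}

We refer to this construction as \emph{stabilizing} the $\fa_i$. The proof of the next lemma uses Hironaka's device of moving away from the old boundary.

\begin{lemma}\label{easy}
Let $\fa$ be stationary of order $b$ for a bad object $\B$.
\begin{enumerate}
\item[(a)] If $\fa$ is the ideal of a boundary divisor, then $b=0$.
\item[(b)] If $\fa$ is locally generated by monomials, then $b=0$.
\item[(c)] If $\fa$ is the ideal of an atomic divisor, then $b\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise the closed sets of $\B$ always lie in the strict transform of the divisor. By Lemma \ref{restrict} and the minimality of $d$, we can resolve the restrictions of $\B$ to its components. This resolves $\B$.

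For (b) and (c), stabilize all the present boundary divisors of $Y$. By (a), we obtain a bad descendant $\B'$ whose closed set misses their strict transforms.

(b) Let $\xi'\in\Sing\B'$ lie over $\xi$, and choose a monomial $\nu\in\fa$ of order $b$ at $\xi$. At each intermediate point between $\xi$ and $\xi'$, the weak transform of $\nu$ belongs to that of $\fa$ and has order $b$. This follows by induction from (O), since it then has order exactly $b$ along the next center through the point. But at $\xi'$ this weak transform is a unit. So $b=0$.

(c) Suppose $b=1$, and let $Z$ be the transform of the divisor at the stage of $\B'$. All the centers were contained in the divisor. By (T), applied to the new exceptional divisors, $Z$ is regular and transversal to the boundary near $\Sing\B'$. After shrinking $W$, this holds everywhere.

At a point of $Z$, its equation is a single atom on $Y$. This atom is not of the form \ref{atoms}(i), by transversality. So it is $(z_n/\mu(n))|_Y$ as in \ref{atoms}(ii), and $z_n/\mu(n)$ is $E$-free. Lemma \ref{exchange} makes $Z$ coordinate. It changes only a $w_i$ with $i\notin T$, so the members of the flag remain coordinate. Hence the components of $Z$ are good, and $\B'$ is resolvable as in (a). This is a contradiction.
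\end{proof}

\begin{proposition}\label{key}
An atomic divisor $D$ which is stationary for a bad object $\B$ has order $b=0$.
\end{proposition}

\begin{proof}
Suppose $b>0$, and let $D$ be defined by $(m,P)$. By Lemma \ref{atoms}, $\chi^m$ restricts to a Laurent monomial on $Y$. Stabilize the ideal generated by its numerator and denominator. By Lemma \ref{easy}(b), case \ref{atoms}(i) no longer occurs on the closed set. So we may assume that $\chi^m$ is a unit along $\Sing\B$.

At $\eta\in\Sing\B$ we then have $(z_m/e^\alpha)|_Y=\delta h$, with $e^\alpha$ as in \ref{atoms}(ii). Here $\delta$ is a monomial and $h$ is an equation of $D$.

\medskip\noindent\emph{Step 1. There is a bad descendant $\B'$ such that, for each $\xi'\in\Sing\B'$ with image $\eta$, the following hold.}
\begin{enumerate}
\item[(R1)] No strict transform of a boundary divisor of $Y$ passes through $\xi'$.
\item[(R2)] There is $l\in\Lambda_\eta$ such that $e^\alpha$ divides $z_l$, the function $(z_l/e^\alpha)|_Y$ lies in $\delta\m_\eta$, and at $\xi'$ this function is a monomial dividing $\delta h$.
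\item[(R3)] If $\alpha=0$, then $z_m|_Y=F^q$ at $\eta$, where $b/q\ge2$ and $\partial F$ is a monomial for some logarithmic derivation $\partial$ of $Y$.
\end{enumerate}

Cover $\Sing\B$ by finitely many charts, each centered at one of its points and carrying the data of a frame at that point. Take them so small that the $\theta_i$ are everywhere independent and $D$ has equation $h=(z_n/\mu(n))|_Y$, with $n=\sum_{i\in A}c_im_i$ as in \ref{atoms}(ii). For $\emptyset\ne B\subset A$ put
\[n_B=\sum_{i\in B}c_im_i,\qquad q_B=\min_{i\in B}q_i,\qquad n'_B=n_B/q_B,\]
\[g_B=\bigl(z_{n_B'}/\mu(n_B')\bigr)\big|_Y,\qquad h_B=\bigl(z_{n_B}/\mu(n)\bigr)\big|_Y .\]
Then $g_B$ is an atom on $Y$, and $h_B$ is a monomial times $g_B^{q_B}$. For every partition of $A$ into blocks $B$, the function $h$ is a sum of unit multiples of the $h_B$.

Let $\eta\in\Sing\B$ be any point of the chart. Partition $A$ as follows. The indices for which $\mu_i^{q_i}/\mu(n)$ is a unit at $\eta$ form one block, if there are any. Every other index forms a block by itself. For the latter blocks $h_B(\eta)=0$. Since $h(\eta)=0$, we get $h_B(\eta)=0$ for all the blocks.

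For each block we also have $\ord_\eta g_B\le1$. Indeed, suppose $g_B(\eta)=0$. By \eqref{diff}, the differential of $z_{n'_B}/\mu(n_B')$ in $\Omega(\log E)(\eta)$ is a nonzero combination of the $\theta_i$ with $i\in B$. If $g_B$ had order at least $2$, this differential would lie in the span of the $\theta_i$ with $i\in T$. That is impossible, as $B\cap T=\emptyset$.

Now stabilize the atomic divisors of all the $g_B$ having a zero, on all the charts. By Lemmas \ref{stabilize} and \ref{easy}(c), any $g_B$ of order at most $1$ at $\eta$ becomes a monomial at each point of the new closed set over $\eta$. In particular this happens to the $h_B$ of the partition attached to $\eta$.

The exponents of these monomials are bounded. Stabilize the finitely many ideals generated by two monomials with exponents within that bound. By Lemma \ref{easy}(b), the $h_B$ of the partition become totally ordered by divisibility, so one of them divides $h$. This gives (R2) with $l=n_B$. Stabilizing the boundary divisors then gives (R1).

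Finally let $\alpha=0$. Put $q=q_A$ and $F=z_{n_A'}|_Y$, so that $z_m|_Y=F^q$ and $h=g_A^q$ up to a unit. The order of $g_A$ at $\eta$ is $b/q$. If it were $1$, then $h$ would have become a monomial, contrary to $b>0$. For $i\in A$ the monomial $\mu_i$ does not involve $e_S$, and $i\notin T$. So these $\theta_i$ restrict to independent logarithmic forms on $Y$. By \eqref{diff} there is a $\partial$ with $\partial F=\mu_i|_Y$, for an $i\in A$ with $q_i=q$. This proves (R3).

\medskip\noindent\emph{Step 2. A descending chain of lattices.}
Iterating Step 1 gives bad objects $\B=\B_0,\B_1,\dots$ on varieties $Y_0,Y_1,\dots$. The maps $\Sing\B_{j+1}\to\Sing\B_j$ are proper. So the images in $\Sing\B_j$ of the later closed sets form a descending chain of nonempty closed sets, which stabilizes. These stable images surject onto each other. Hence there are points $\xi_j\in\Sing\B_j$ with $\xi_{j+1}\mapsto\xi_j$. Let $R_0\subset R_1\subset\cdots$ be the local rings of the $Y_j$ at these points, and let $(R_\infty,\m_\infty)$ be their union.

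The components of the boundary of the ambient space which contain $Y_j$ are the strict transforms of those which contain $Y_0$. So $\alpha$ does not depend on $j$. Fix the equations $e_S$ at $\xi_0$. Let $L$ be the $\mathbb Z_{(p)}$-module of those $l\in\bigcup_j\Lambda_{\xi_j}$ for which $z_l$ vanishes to order at least $\alpha$ along these components. For $l\in L$ put $\langle l\rangle=(z_l/e^\alpha)|_{Y_j}$, with $j$ large. This is an element of the fraction field of $R_\infty$.

Let $\delta_j$ be the largest monomial factor of $\langle m\rangle$ in $R_j$. Then $\delta_j=\delta_0\lambda_j^b$, where $\lambda_j$ is the product of the exceptional equations of all the blow-ups from $Y_0$ to $Y_j$. Since $\langle l+l'\rangle=\langle l\rangle+(1+z_l)\langle l'\rangle$, the sets
\[L_j=\{l\in L:\ \langle l\rangle\in\delta_jR_\infty\}\]
form a descending chain of submodules.

By (R2) there is $l_j\in L$ such that $\langle l_j\rangle$ lies in $\delta_j\m_\infty$ and divides $\delta_{j+1}$. Thus $l_j\in L_j$. Applying this also to $j+1$ gives
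\[\delta_{j+2}\in\langle l_{j+1}\rangle R_\infty\subset\delta_{j+1}\m_\infty\subset\langle l_j\rangle\m_\infty ,\]
so $l_j\notin L_{j+2}$. Therefore the chain does not stabilize.

\medskip\noindent\emph{Step 3. There is $s$ such that $p^sL_1\subset L_j$ for all $j$.}
As $L_1/p^sL_1$ is finite, this contradicts Step 2.

If $\alpha\ne0$, then $z_l$ vanishes on $Y_j$ for $l\in L$ and large $j$. So $\langle pl\rangle=0$, and we take $s=1$.

If $\alpha=0$, take $F$, $q$ and $\partial$ from (R3) at $\xi_0$, and put $\rho=\partial F$. Under a blow-up at a good center, a logarithmic derivation multiplied by the exceptional equation is again logarithmic. So $\lambda_j\partial$ is a logarithmic derivation of $R_j$, and it preserves every ideal generated by a monomial. Since $\lambda_j^{b/q}$ divides $F$, it divides $\lambda_j\partial F=\lambda_j\rho$. As $b/q\ge2$, it follows that $\lambda_j$ divides $\rho$. Hence every $\delta_j$ divides the fixed monomial $\delta_0\rho^b$.

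By (R1), every boundary equation at $\xi_1$ divides $\lambda_1$, and hence $\delta_1$. So $\delta_0\rho^b$ divides $\delta_1^{p^s}$ for some $s$. For $l\in L_1$ we obtain $\langle p^sl\rangle=\langle l\rangle^{p^s}\in\delta_jR_\infty$, as required.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{objects}]
Let $\B$ be bad, and choose presentations on finitely many charts. Stabilize the atomic divisors of the atoms occurring in them. By Proposition \ref{key} all the resulting orders are zero. So we obtain a \emph{transform} of $\B$, and it is presented by ideals generated by monomials. Use finitely many small charts, on which these ideals are restrictions of global monomial ideals, and stabilize those. By Lemma \ref{easy}(b) we obtain a bad transform, presented on open sets $U_1,\dots,U_N$ by pairs $(\nu_i,c_i)$ with $\nu_i$ a single monomial.

A monomial pair is resolved, in any characteristic, by successively blowing up components of intersections of boundary divisors. This is the monomial case of \cite{EV1}; see also \cite[3.111]{Ko}. Do this on $U_1$, taking closures of the centers. Each closure is again a component of an intersection of boundary divisors, so it is good, and it lies in the closed set of the object. The other presentations remain monomial, so we can continue with $U_2,\dots,U_N$. This resolves a bad object, a contradiction.
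\end{proof}

\subsection{Log-resolution}

\begin{theorem}[Order reduction]\label{order}
Let $J\ne0$ be an ideal of binomial type on $W_0$, let $G$ be an adapted subtorus, and let $c\ge1$. There is a sequence of blow-ups and controlled transforms
\[(W_0,(J_0=J,c),E_0)\leftarrow\cdots\leftarrow(W_N,(J_N,c),E_N)\]
such that $\Sing(J_N,c)=\emptyset$. The center in $W_i$ is regular and $G$-stable, lies in $\Sing(J_i,c)$, and has normal crossings with $E_i$. Here $E_i$ consists of the strict transform of $E_0$ and the exceptional divisors.
\end{theorem}

\begin{proof}
Use the triple of Remark \ref{start}. A $G$-homogeneous binomial is a monomial, or a monomial times $\phi-1$ for a character $\phi$. So $(J,c)$ presents a binomial object, and Theorem \ref{objects} applies.
\end{proof}

Taking $c=1$ gives the following.

\begin{corollary}[Log-resolution]
A nonzero ideal $J$ of binomial type becomes a monomial in the exceptional divisors after a sequence of blow-ups at regular centers lying over $V(J)$. These divisors and the strict transform of $E_0$ together have normal crossings.
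\end{corollary}

\section{Embedded desingularization}\label{s4}

The sequence of Theorem \ref{order} may blow up regular points of $V(J)$. Since it is not canonical, we cannot simply stop it at the right moment as in \cite{EV2}. Instead we raise, one at a time, the number of transversal coordinates contained in the ideal, following the idea of \cite{BV}.

In this section $(W,E,M)$ is obtained from $(W_0,E_0,M)$ by blow-ups at good centers and by passing to open subsets. The flag consists of $W$ alone, and $H\subset E$ is the union of the exceptional divisors. In every frame the $\mu_i$ are monomials in $H$. Indeed, outside $H$ nothing has been modified, so $\omega_{m_i}$ does not vanish there.

A subvariety transversal to $H$ may be tangent to the rest of $E$. The next lemma handles this.

\begin{lemma}\label{elim}
Let $g_1,\dots,g_t$ be $H$-free binomial products at $\xi$. There is a section $\sigma:R/(g)\to R$ which sends the class of each binomial product to a binomial product, and the class of each equation of $H$ to a unit multiple of that equation.
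\end{lemma}

\begin{proof}
We construct a subring $R_1$ mapping isomorphically onto $R/(g_1)$ and a direct summand $\Lambda_1\subset\Lambda$, with the following properties. The ring $R_1$ contains equations of all the components of $E$, except possibly one which is not in $H$. With these equations and the characters of degree in $\Lambda_1$, it is the local ring of a triple over $\bar K$ having a frame whose $\mu_i$ are monomials in $H$. Finally, each binomial product of $R$ is congruent modulo $g_1$ to a binomial product of $R_1$. The lemma then follows by induction on $t$, since only a frame at $\xi$ is used.

Up to a unit, $g_1$ is an equation of $E$ or a single atom. There are two cases.

Suppose $g_1$ is as in \ref{atoms}(ii). By Lemma \ref{exchange} we may assume $g_1=w_1$. Apply Lemma \ref{homog} with $y=w_1$ and all $u_i=1$. Let $R_1$ be the image of the section, and let $\Lambda_1$ be spanned by $m_2,\dots,m_r$. These elements give a frame of $R_1$. Every character agrees on $V(w_1)$ with one of degree in $\Lambda_1$, obtained by multiplying it by a power of $1+z_1$. This gives the property of binomial products.

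Otherwise $g_1=x$, or $g_1=x-\nu$ as in \ref{atoms}(i). Here $x$ is an equation of a component of $E$ not in $H$, and $\nu$ is a monomial prime to $x$. Let $\Lambda_1\supset\Lambda_\xi$ be the kernel of the order along $V(x)$. Changing the $m_i$ with $i>k$, we may assume that part of the frame is a basis of $\Lambda_1$. The corresponding $\theta_i$ have no residue along $V(x)$, so they give a frame on $V(x)$.

Apply Lemma \ref{homog} with $y=x$ and all $u_i=1$, and let $R_1\cong R/(x)$ be the image of the section. No $z_i$ involves $x$, so every character is a power of $x$ times a Laurent monomial of $R_1$. If $g_1=x$, each atom either lies in $R_1$ up to a unit or is congruent to a monomial. If $g_1=x-\nu$, then $\psi=x/\nu$ is a character, so after rescaling we may assume $\nu\in R_1$. Hence $R_1\cong R/(g_1)$. Modulo $g_1$ we can replace $x$ by $\nu$, and a character $\phi$ of order $a$ along $V(x)$ by $\phi\psi^{-a}$, whose degree is in $\Lambda_1$.
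\end{proof}

\begin{definition}
An ideal is \emph{nested} if at each point it has the form $(\nu_1g_1,\dots,\nu_sg_s)$, where $\nu_1\mid\nu_2\mid\dots\mid\nu_s$ are monomials in $H$, and either $g_1,\dots,g_s$ are $H$-free, or $g_s=1$ and $g_1,\dots,g_{s-1}$ are $H$-free.
\end{definition}

From now on, the \emph{transform} of an ideal $I$ is the controlled transform of $(I,1)$. For a scheme $X$, we write $\Reg X$ for its regular locus and $\Sing X$ for the complement of $\Reg X$ in $X$.

\begin{proposition}\label{nested}
Let $I\neq0$ be locally generated by binomial products. There is a permissible sequence for $(I,1)$, with centers lying over $H\cup\Sing V(I)$, after which the transform of $I$ is nested.
\end{proposition}

\begin{proof}
Assume that $I$ contains $t$ elements which are $H$-free, at each point of $V(I)$. We use descending induction on $t$. The case $t=0$ is the proposition, and for $t>\dim W$ the ideal is trivial.

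At a point of $V(I)$ choose such elements $g_1,\dots,g_t$ among the binomial products generating $I$, and put $V=V(g)$. By (T), their transforms play the same role after any permissible sequence. The points where $I|_V=0$ form an open and closed subset of $V(I)$, along which $I$ is already nested. We remove it from $W$.

Write $I|_V=\nu I_1$, where $\nu$ is a monomial in $H$ and no equation of $H$ divides $I_1$. Put
\[b_I(\xi)=\ord_\xi I_1,\qquad I^\flat=(I:\nu),\qquad\text{so that}\qquad I=(g)+\nu I^\flat .\]
These do not depend on the choice of $g$. Indeed, let $\eta$ be any scheme-theoretic point of $V(I)$. Then $\ord_\eta(I|_V)$ is the first degree in which the Hilbert function of $\cO_{V(I),\eta}$ differs from that of a regular local ring of dimension $\dim\cO_{W,\eta}-t$. The exponents of $\nu$ are these orders at the generic points of the components of $V(I)$ which have codimension $t+1$ and lie in $H$. So $I^\flat$ is an ideal on $W$. With $\sigma$ as in Lemma \ref{elim}, it is locally generated by $g$ and $\sigma(I_1)$, hence by binomial products.

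Suppose $b\geq1$ and $b_I\le b$ everywhere. The sets $\{b_I=b\}$, for $I$ and its transforms, define an object $\B_b$. We claim that it is presented by
\[\bigl((g_1^b,\dots,g_t^b)+\sigma(I_1)R,\ b\bigr),\]
and so is binomial. The section $\sigma$ identifies $W$ \'etale locally with $V\times\mathbb A^t$, and this product structure persists along the strict transforms of $V$. So the singular locus of the transform of this pair is that of the transform of $(I_1,b)$ on $V$. By (O), the latter ideal is the weak transform of $I_1$ and has order at most $b$. It is therefore the ideal $I_1$ attached to the transform of $I$, which proves the claim.

If $b\ge2$, a point of $\Sing\B_b$ outside $H$ is a singular point of $V(I)$. Applying Theorem \ref{objects} to $\B_b$ for decreasing $b\ge2$, we reach $b_I\le1$.

Now $\Sing\B_1=V(I^\flat)$, and at each of its points $I^\flat$ contains $t+1$ elements independent modulo $\m^2$. Along permissible sequences for $\B_1$, forming $I^\flat$ commutes with taking transforms. For each present component $H_j$ of $H$ in turn, resolve $\B_1\cap(I(H_j),1)$. Afterwards $V(I^\flat)$ meets only the new components of $H$. By (T), at each of its points $I^\flat$ contains $t+1$ elements which are $H$-free.

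Apply the induction hypothesis to $I^\flat$. Its centers are allowed for $I$, because $I\subset I^\flat$ with equality outside $H$. Taking transforms of $g$, $I$ and $I^\flat$, and the pull-back of $\nu$, preserves the relations $(g)\subset I^\flat$ and $I=(g)+\nu I^\flat$. So we may assume that these relations hold with $I^\flat$ nested.

Consider a point of $V(I)$. If $I^\flat$ is trivial there, then $I=(g_1,\dots,g_t,\nu)$ is nested. Otherwise write $I^\flat=(\nu_1g_1',\dots,\nu_sg_s')$. The generators for which $\nu_i$ is not a unit lie in $I_H$. So we can exchange $t$ of the other generators for the $H$-free elements $g_1,\dots,g_t$. Then
\[I=(g_1,\dots,g_t,\ \nu\nu_{t+1}g'_{t+1},\dots,\nu\nu_sg_s'),\]
which is nested.
\end{proof}

\begin{theorem}[Embedded desingularization]\label{main}
Let $W_0$ be a smooth toric variety over a perfect field of positive characteristic. Let $J\ne0$ be an ideal of binomial type, and let $X$ be the subscheme defined by $J$. There is a sequence of blow-ups
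\[(W_0,H^{(0)}=\emptyset)\leftarrow(W_1,H^{(1)})\leftarrow\cdots\leftarrow(W_N,H^{(N)}),\]
at regular centers having normal crossings with the exceptional divisors $H^{(i)}$, whose composition $\Pi$ has the following properties.
\begin{enumerate}
\item All the centers lie over $\Sing X$. In particular, $\Pi$ is an isomorphism over $W_0\setminus\Sing X$.
\item The closure $X_N$ of $\Pi^{-1}(\Reg X)$ is regular and transversal to $H^{(N)}$. If $X$ is reduced, $X_N$ is its strict transform.
\item $J\cO_{W_N}=\mathcal L\cdot I(X_N)$, where $\mathcal L$ is a monomial in $H^{(N)}$.
\item The sequence can be chosen equivariant for any given subtorus $G$ adapted to $J$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{nested} to $J$, with $H=\emptyset$. All the centers lie over $\Sing X$, and the transform $I$ of $J$ is nested. It remains to remove the components of $V(I)$ contained in $H$. Frames are not needed for this.

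Let $C$ be such a component of minimal codimension $t+1$. At a point of $C$, write $I=(\nu_1g_1,\dots,\nu_sg_s)$, and let $\nu_i$ be the first monomial which is not a unit. Every component of $V(I)$ through the point has codimension at least $i$. Each equation $e$ of $H$ dividing $\nu_i$ gives a component $V(g_1,\dots,g_{i-1},e)$ of codimension $i$. Hence $i=t+1$, and locally $C=V(g_1,\dots,g_t,e)$, where $e$ defines the component of $H$ containing $C$. So $C$ is regular and has normal crossings with $H$.

Blow up $C$. The transform of $I$ is trivial outside the strict transform of $V(g_1,\dots,g_t)$. Along that strict transform it is
\[\bigl(g_1/e,\dots,g_t/e,\ (\nu_{t+1}/e)g_{t+1},\dots,(\nu_s/e)g_s\bigr),\]
which is nested. No component of smaller codimension appears in $H$. The sum of the multiplicities of $V(I)$ along its components of codimension $t+1$ in $H$ drops by one.

After finitely many such blow-ups, no component of $V(I)$ lies in $H$. Then all the $\nu_i$ are units along $V(I)$. So $V(I)$ is regular and transversal to $H$, and it equals $X_N$. This proves (1) and (2). Property (3) holds because $I$ is the controlled transform of $J$. The centers given by Proposition \ref{nested} are $G$-stable by Remark \ref{start}, and the later ones are components of $G$-stable closed sets. This proves (4).
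\end{proof}

\begin{corollary}\label{unions}
Let $X\subsetneq W_0$ be a reduced closed subscheme whose irreducible components over $\bar K$ are defined by binomial ideals, and let $G$ be a subtorus preserving $X$. Then $X$ has a $G$-equivariant embedded desingularization with properties \textup{(1)} and \textup{(2)} of Theorem \ref{main}.

If $X$ is a hypersurface, each center can be taken inside the locus of maximal multiplicity of the strict transform of $X$.
\end{corollary}

\begin{proof}
The product $J$ of the ideals of the geometric components is Galois stable, so it is defined over $K$. It is of binomial type, and $G$ is adapted to it because $G$ preserves each component. The schemes $V(J)$ and $X$ agree at the points lying on only one component, and both are singular at their other points. So they have the same regular locus, and we apply Theorem \ref{main} to $J$.

If $X$ is a hypersurface, only the stage $t=0$ of Proposition \ref{nested} involves blow-ups. There $I^\flat$ is the ideal of the strict transform and $b_I$ is its multiplicity. The later centers in the proof of Theorem \ref{main} are divisors, and can be omitted.
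\end{proof}

\begin{remark}
If $X$ is a reduced binomial scheme, Theorem \ref{main} applies directly to $J=I(X)$ and to every subtorus preserving $X$. This is the situation of \cite[Theorem 3.4]{B2}. The open set $W_0\setminus\Sing X$ cannot be enlarged, since no embedded desingularization is an isomorphism over a singular point of $X$.
\end{remark}

\end{document}
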